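# ASYMPTOTIC THEORY FOR DISTRIBUTION-FREE JOINT MODELS OF SURVIVAL AND DISCRETE LONGITUDINAL DATA

Claude

*Autonomous unpublished manuscript*

Joint models relate survival to a covariate path that is seen only through occasional measurements. When the measurement errors are additive and Gaussian, the Cox coefficient can be estimated at the root-$n$ rate without specifying the distribution of the random effects. Whether anything similar is possible for discrete measurements has been unknown. We show that for Poisson counts the efficient information is zero at every irrational value of the coefficient. Nevertheless, a minimum distance estimator of the coefficient and of the cumulative baseline hazard converges at the rate $n^{-1/2+o(1)}$, for all coefficients outside a set of Hausdorff dimension zero. Uniformly valid confidence sets shrink at the same rate. The result covers negative binomial and gamma measurements, random polynomial trajectories of any degree, and the joint frailty model for recurrent events. An exceptional set is unavoidable. For a fixed number of binary Rasch items, no polynomial rate is possible locally at any irrational coefficient.

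**1. Introduction.** In the model of Cox [7], a time-dependent covariate $Z$ acts on a failure time $T$ through the hazard

$$\lambda(t;Z)=\lambda_0(t)\exp[\beta_0Z(t)].\tag{1.1}$$

If the path of $Z$ is observed, then $\beta_0$ and $\Lambda_0=\int\lambda_0$ are estimable at the rate $n^{-1/2}$ whatever the distribution of $Z$ [1]. In longitudinal studies the path is missing, and it is usual to model it jointly with survival [21, 26].

Most of the asymptotic theory for joint models gives up this freedom from distributional assumptions. Dupuy, Grama and Mesbah [9] study maximum likelihood under a parametric law for the covariate. They close by asking for a theory of models with random effects, and they point to the approach of Tsiatis and Davidian [20], in which the law of these effects is left unspecified. Parametric random effects are treated by Zeng and Cai [27] and Zeng and Lin [28]. For an unspecified law, root-$n$ estimators come from the conditional score [20] and the corrected score [24]; see also [19]. Both scores depend on the measurement error being additive.

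Many longitudinal markers are counts or questionnaire items. They are analyzed with generalized linear mixed joint models, ordinarily with Gaussian random effects [23]. A prominent example is the joint frailty model of Liu, Wolfe and Huang [13], where a frailty multiplies the rate of recurrent events and an unknown power of it multiplies the hazard of death. Huang and Wang [11] leave the frailty law unspecified but fix that power at one. Masci, Spreafico and Ieva [15] fit discrete frailty laws. To our knowledge, no convergence rate or information bound is available for the association parameter in these models when the latent law is unspecified.

In this paper we determine how much of the distribution-free theory survives. For Poisson measurements and irrational $\beta_0$, no analogue of the conditional or corrected score exists, because the efficient information is zero. Zero information is familiar in other mixture models [6, 10, 12]. Our main result is that here it costs only a factor $n^{o(1)}$. With the baseline hazard and the random effects law both unspecified, and with only as many visits as random effects, $\beta_0$ can be estimated at the rate $n^{-1/2+o(1)}$. The sole restriction on $\beta_0$ is that it not be an irrational number with exponentially good rational approximations. We also prove that an arithmetic restriction is necessary, that the factor $n^{o(1)}$ cannot in general be replaced by a power of $\log n$, and that binary items do not permit any polynomial rate.

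The obstruction and its remedy both come from complex analysis. The conditional mean of a function of a Poisson count with mean $e^z$ has period $2\pi i$ in $z$, whereas the relative risk $e^{\beta z}$ does not. We form combinations of survival probabilities at several times which vanish on many branches of the relative risk at once. Making their coefficients periodic gives moment equations whose bias is far smaller than $n^{-1/2}$ and whose noise is inflated only by $n^{o(1)}$. Exact and approximate moment equations that eliminate a mixing law go under the name of functional differencing [3, 8]. Our construction is related in spirit to Mahler's approximations of binomial functions [14] and to sampling on quasicrystals [16].

Section 2 gives the model and the conditions. Section 3 shows that the information vanishes and defines the estimator. Section 4 contains consistency, the nearly parametric rate and the lower bounds, and Section 5 is a discussion.

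**2. The statistical model and the observable moments.** Visits take place at fixed times $0\le t_1<\dots<t_J<\tau$. The covariate path is a random polynomial of degree less than $d$, where $d\le J$. Thus $d=1$ is a random intercept and $d=2$ is a random intercept and slope. We write

$$Z(t)=\ell(t)\cdot\mathbf Z,\qquad \mathbf Z=(Z(t_1),\dots,Z(t_d)),$$

where $\ell=(\ell_1,\dots,\ell_d)$ is the Lagrange basis for $t_1,\dots,t_d$. Note that $\ell(t)\cdot\mathbf 1=1$ for $\mathbf 1=(1,\dots,1)$. The law of $\mathbf Z$ is $G$, and the parameter is $\theta=(\beta,\Lambda,G)$, with true value $\theta_0$. We use $|\cdot|$ for the maximum norm and $|\cdot|_1$ for the $\ell^1$ norm. The dot product is bilinear, also on $\mathbb C^d$.

Let $Y_j$ be the measurement scheduled at $t_j$ and let $T^*$ be the censoring time. We observe $n$ independent copies of

$$O=(X,\Delta,(Y_j:t_j\le X)),\qquad X=\min(T,T^*),\quad\Delta=\mathbb 1_{\{T\le T^*\}}.$$

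The following conditions will be used.

C1. Given $\mathbf Z$, the variables $T,Y_1,\dots,Y_J$ are independent, $T$ has hazard (1.1), and the law of $Y_j$ is a known function of $Z(t_j)$.

C2. $T^*$ is independent of $(\mathbf Z,T,Y_1,\dots,Y_J)$, $T^*\le\tau$ and $P(X=\tau)>0$.

C3. For each integer $N\ge2$ there are known functions $h_{N,0},\dots,h_{N,N}$, bounded by one in absolute value, and a positive differentiable function $w_N$, such that

$$E[h_{N,s}(Y_j)\mid Z(t_j)=z]=e^{sz}w_N(z),\qquad z\in\mathbb R,\ 0\le s\le N.$$

For some constant $c_0$, $w_N(0)\ge N^{-c_0N}$ and $|(\log w_N)'(z)|\le c_0Ne^{|z|}$.

C4. $G_0$ has a density $g$. For some $c_0\ge1$, every $z\in\mathbb R^d$ and every $0<r\le e^{-|z|}/2$, the ball of radius $r$ about $z$ contains a ball of radius $r^{c_0}$ on which $g\ge g(z)/c_0$.

C5. For a known $B$, the parameter space $\Theta$ consists of all $\theta$ with $|\beta|\le B$, $\Lambda$ continuous and nondecreasing, $\Lambda(0)=0$, $\Lambda(\tau)\le B$, and $G$ any probability measure. We assume that $\theta_0\in\Theta$ and that $\lambda_0$ is bounded away from $0$ and $\infty$ on $[0,\tau]$.

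Condition C3 holds for the usual log-link families. For a Poisson count with mean $e^z$, take $h_{N,s}(y)=s!\,\mathbb 1_{\{y=s\}}/N!$ and $w_N(z)=\exp(-e^z)/N!$. For a negative binomial count with mean $e^z$ and known size $\nu$, put $p=e^z/(\nu+e^z)$. Then $P(Y=j)=\binom{\nu+j-1}{j}p^j(1-p)^\nu$ and

$$e^{sz}(1-p)^{N+\nu}=\nu^sp^s(1-p)^{N-s}(1-p)^\nu.$$

Expanding $(1-p)^{N-s}$ gives C3 with $w_N=c^N(1-p)^{N+\nu}$ for a small $c>0$. For a gamma variable with mean $e^z$ and known shape $\nu$, replace $\mathbb 1_{\{Y=j\}}$ by $Y^je^{-Y}/j!$, which has the same expectation.

Condition C4 excludes thin spikes in the density. It holds if $\log g$ is Lipschitz, as for Student laws. It holds for every log-concave density, as one sees by shrinking toward $z$ a fixed ball on which $g$ is bounded below. It is preserved by finite mixing. Normal and uniform random effects and gamma frailties are therefore included. The estimator does not use this condition.

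The joint frailty model is a case of $d=1$. Let $Y_1$ be the number of recurrences up to a time $t_1>0$, and let $Z$ be the logarithm of its mean given the frailty. The unknown baseline rate of recurrence only shifts $G$ and rescales $\lambda_0$, and $\beta_0$ is the power of the frailty.

Put $I=[t_d,\tau]$ and

$$S_\theta(t,z)=\exp\Big[-\int_0^te^{\beta\ell(u)\cdot z}\,d\Lambda(u)\Big].$$

For $t\in I$ and $s\in\{0,\dots,N\}^d$, define

$$\Psi_{N,s}(t;\theta)=\int e^{s\cdot z}\prod_{j=1}^dw_N(z_j)\,S_\theta(t,z)\,dG(z).$$

These moments are observable. With $K(t)=P(T^*\ge t)$, conditions C1–C3 give

$$E\Big[\mathbb 1_{\{X\ge t\}}\prod_{j=1}^dh_{N,s_j}(Y_j)\Big]=K(t)\Psi_{N,s}(t;\theta_0).\tag{2.1}$$

As in [20], we work with the hazard from the $d$th visit onward. The error of $\theta$ is measured by

$$\|\theta-\theta_0\|_I=|\beta-\beta_0|+\sup_{t\in I}|(\Lambda-\Lambda_0)(t)-(\Lambda-\Lambda_0)(t_d)|.$$

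**3. Minimum distance estimation.** We first show that unbiased estimating equations are of no use. The proofs of both propositions in this section are in the Appendix.

PROPOSITION 1. *Assume* C1–C5. *Suppose that $Y_j$ is Poisson with mean $e^{Z(t_j)}$, that $G_0$ has second moments and that $\beta_0$ is irrational. Then every square integrable $f(O)$ with $E[f\mid\mathbf Z]=0$ is orthogonal to the score for $\beta$. The efficient information for $\beta$ is zero, even when $\Lambda_0$ is known.*

In particular there is no regular root-$n$ estimator [5]. We use the minimum distance principle [25] instead. Let $\hat K$ be the left-continuous Kaplan–Meier estimator of $K$, and set, with $0/0=0$,

$$\hat\Psi_{N,s}(t)=\frac1{n\hat K(t)}\sum_{i=1}^n\mathbb 1_{\{X_i\ge t\}}\prod_{j=1}^dh_{N,s_j}(Y_{ij}),$$

$$D_n(\theta)=\max_{2\le N\le\log n}\ \max_{s\in\{0,\dots,N\}^d}\ \sup_{t\in I}|\hat\Psi_{N,s}(t)-\Psi_{N,s}(t;\theta)|.$$

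The estimator $\hat\theta_n$ is any point of $\Theta$ at which $D_n$ is within $1/n$ of its infimum. The associated confidence set is

$$\mathcal C_n=\{\theta\in\Theta:D_n(\theta)\le\varepsilon_n\},\qquad\varepsilon_n=n^{-1/2}\log n.$$

PROPOSITION 2. *Assume* C1–C3 *and $\theta_0\in\Theta$. Then*

$$P(D_n(\theta_0)>\varepsilon_n/2)\le C\exp[-c(\log n)^2],$$

*where $c,C>0$ depend only on $d$ and on a lower bound for $P(X=\tau)$.*

So the coverage of $\mathcal C_n$ tends to one, uniformly over laws for which $P(X=\tau)$ is bounded below. Moreover, almost surely both $\theta_0$ and $\hat\theta_n$ belong to $\mathcal C_n$ for all large $n$.

**4. Large sample properties.**

4.1. *Consistency.* The first result holds for every $\beta_0$. It shows in particular that $\beta_0$ and the increments of $\Lambda_0$ on $I$ are identified.

THEOREM 1. *Under* C1–C5 *there is $c>0$ such that, almost surely for all large $n$,*

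$$\|\hat\theta_n-\theta_0\|_I\le\sup_{\theta\in\mathcal C_n}\|\theta-\theta_0\|_I\le\exp[-c(\log n)^{1-1/(2d+3)}].$$

PROOF. The following notation is used until the end of Section 4.2:

$$M=\lceil(\log n)^{1/(4d+6)}\rceil,\quad A=M^{2d+2},\quad\sigma=A^2,\quad k=(2d+4)\sigma M,\quad N=4k.$$

We take $n$ large. Then $\log n\le\sigma M^2\le2\log n$ and $k(\log k)^2=o(\log n)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $\theta_0$ and the model. They do not depend on $n$, on $\theta$ or on the times considered, and the $o(\cdot)$ terms are uniform in $\theta$ and those times.

By Proposition 2 it suffices to bound $\|\theta-\theta_0\|_I$ for an arbitrary $\theta\in\Theta$ satisfying

$$|\Psi_{N,s}(t;\theta)-\Psi_{N,s}(t;\theta_0)|\le2\varepsilon_n,\qquad s\in\{0,\dots,N\}^d,\ t\in I.\tag{4.1}$$

Fix such a $\theta$. The rest of the argument is deterministic. Let

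$$Q=[-M/2,M/2]^d,\qquad F(z)=e^{\sigma z\cdot z},\qquad W(z)=\prod_{j=1}^de^{2kz_j}w_N(z_j).$$

Condition C3 with $s=0$ and $s=N$ gives $W(z)\le e^{-2k|z|_1}$. Hence $FW\le e^{-k|z|_1}$ on $Q$. Define measures on $Q$ by

$$d\mu_t=FW\,S_{\theta_0}(t,\cdot)\,dG_0,\qquad d\mu'_t=FW\,S_\theta(t,\cdot)\,dG.$$

Their total masses $|\mu_t|$ and $|\mu_t'|$ are at most one.

Let $\mathcal T=\{z\in\mathbb C^d:|\operatorname{Re}z|\le M\}$, and let $\mathcal A$ be the space of entire functions with

$$\|a\|=\sup_{z\in\mathcal T}|a(z)|/(1+|z|)^2<\infty.$$

We write $a^*(z)=\overline{a(\bar z)}$. The first lemma replaces a function in $\mathcal A$ by one whose integral is observable. Its essential feature is that the error in (iii) is far smaller than the error in (i).

LEMMA 1. *To each $a\in\mathcal A$ one can associate a function $\tilde a$ on $Q$ with the following properties.*

(i) $|\tilde a-a|\le e^{-\sigma}\|a\|$ *on $Q$.*

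(ii) $|\int\tilde a\,d(\mu_t-\mu_t')|\le k^C\varepsilon_n\|a\|$ *for $t\in I$.*

(iii) *Suppose that $a_j\in\mathcal A$, that $R_j$ are functions on $\mathcal T$ with $|R_j|\le2$ on $Q$, and that*

$$\sum_ja_j(z)R_j(z+2\pi il)=0\qquad(z\in\mathcal T,\ l\in\mathbb Z^d,\ |l|\le M).\tag{4.2}$$

*Then $|\sum_j\tilde a_jR_j|\le4n^{-1}\sum_j\|a_j\|$ on $Q$.*

PROOF. The function

$$a^\sharp(z)=\sum_{l\in\mathbb Z^d}F(z+2\pi il)\,a(z+2\pi il)$$

is continuous on $\mathcal T$, holomorphic in its interior, and has period $2\pi i$ in each coordinate. Its modulus is at most $CM^2F(\operatorname{Re}z)\|a\|$. It therefore has an expansion $\sum_{s\in\mathbb Z^d}c_se^{s\cdot z}$. Computing $c_s$ on the torus $\operatorname{Re}z=0$, and on the torus $\operatorname{Re}z_j=M\operatorname{sign}s_j$, gives

$$|c_s|\le CM^2\|a\|\min\{1,e^{d\sigma M^2-M|s|_1}\}.$$

Put $\tilde a=F^{-1}\sum_{|s|\le k}c_se^{s\cdot z}$. On $Q$ we have $F\ge1$, so

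$$|\tilde a-a^\sharp/F|\le CM^2e^{d\sigma M^2-kM/2}\|a\|\le n^{-1}\|a\|.\tag{4.3}$$

For real $z$,

$$|F(z+2\pi il)|/F(z)=e^{-4\pi^2\sigma\,l\cdot l}.\tag{4.4}$$

Summing over $l\ne0$ and using (4.3) proves (i).

For $|s|\le k$ and $z\notin Q$ we have $e^{s\cdot z}W(z)\le e^{-kM/2}\le\varepsilon_n$. Up to an error $\varepsilon_n\sum_{|s|\le k}|c_s|$, the integral $\int\tilde a\,d\mu_t$ is thus $\sum_{|s|\le k}c_s\Psi_{N,2k\mathbf 1+s}(t;\theta_0)$. The same holds for $\mu_t'$ and $\theta$. Now (4.1) gives (ii).

Finally, for $z\in Q$,

$$\sum_ja_j^\sharp(z)R_j(z)=\sum_lF(z+2\pi il)\sum_ja_j(z+2\pi il)R_j(z).$$

The inner sum vanishes when $|l|\le M$, by (4.2) at the point $z+2\pi il$ with shift $-l$. By (4.4), the remaining terms total at most $2n^{-1}F(z)\sum_j\|a_j\|$. Together with (4.3) this proves (iii). □

We shall use two classical consequences of the maximum principle [17]. By the *two-constants theorem*, a holomorphic function bounded by $1$ on $|\zeta|<2r$ and by $u\le1$ on $[-r,r]$ is bounded by $u^c$ on $|\zeta|\le r$, with $c$ absolute. By the *three-circles theorem*, the logarithm of the maximum modulus on $|\zeta|\le r$ is convex in $\log r$.

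LEMMA 2. *For $t\in I$ the following hold.*

(i) $|\mu_t|\ge e^{-Ck\log k}$ *and* $|\mu_t'|\le2|\mu_t|$.

(ii) $|\int a\,d(\mu_t-\mu_t')|\le4e^{-\sigma}\|a\|\,|\mu_t|$ *for $a\in\mathcal A$.*

(iii) *If $f$ is entire, $|f|\le1$ on $\{z\in\mathbb C^d:|z|\le M\}$ and $\int|f|^2d\mu_t\le e^{-\sigma/2}|\mu_t|$, then $|f(\zeta\mathbf 1)|\le e^{-c\sigma}$ for all complex $|\zeta|\le1$.*

PROOF. Let $\varphi=FWS_{\theta_0}(t,\cdot)g$ be the density of $\mu_t$ on $Q$. Since $g$ integrates to one, C4 implies $g(z)\le Ce^{C|z|}$. Hence $\varphi(z)\le Ce^{-k|z|/2}$. At a fixed point where $g>0$, C3 gives $\varphi\ge e^{-Ck\log k}$. A point $z$ with $\varphi(z)\ge\frac12\sup\varphi$ therefore has $|z|\le C\log k$.

Within distance one of this point, $\log(FWS_{\theta_0})$ has Lipschitz constant at most $k^C$. By C4 there is a ball $\mathcal B\subset Q$, with radius $r=k^{-C}$ and center $z^\circ$ satisfying $|z^\circ|\le C\log k$, on which

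$$\varphi\ge c\sup\varphi\ge cM^{-d}|\mu_t|.\tag{4.5}$$

The first inequality in (4.5) proves the lower bound in (i). That bound gives $k^C\varepsilon_n\le e^{-\sigma}|\mu_t|$, so Lemma 1 yields

$$\Big|\int a\,d(\mu_t-\mu'_t)\Big|\le e^{-\sigma}\|a\|(2|\mu_t|+|\mu'_t|).$$

Taking $a=1$ shows that $|\mu_t'|\le2|\mu_t|$, and (ii) follows.

In (iii), (4.5) gives $\int_{\mathcal B}|f|^2dz\le CM^de^{-\sigma/2}$. Cauchy's estimate bounds the gradient of $f$ on $\mathcal B$ by a constant, so $|f|\le e^{-c\sigma}$ on $\mathcal B$. For real $v$ with $|v|=1$, consider $\zeta\mapsto f(z^\circ+\zeta v)$ on $|\zeta|\le M/2$. The two-constants theorem bounds it by $e^{-c\sigma}$ on $|\zeta|\le r$. The three-circles theorem extends this, with a smaller $c$, to $|\zeta|\le C\log k$, because

$$\frac{\log(M/(2C\log k))}{\log(M/(2r))}\ge c.$$

In particular $|f(x\mathbf 1)|\le e^{-c\sigma}$ for $x\in[-1,1]$. Another application of the two-constants theorem finishes the proof. □

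Choose $\kappa_0\ge1$ so that $|e^{\beta'\ell(t)\cdot z}|\le e^{\kappa_0M}$ whenever $|\beta'|\le B$, $t\in I$ and $z\in\mathcal T$. For $t\in I$, divide $[t_d,t]$ into at most $e^{CM}$ intervals on each of which $\Lambda+\Lambda_0$ increases by at most $e^{-\kappa_0M}$. For one such interval $[u_0,u_1]$, put

$$R=\frac{S_{\theta_0}(u_1,\cdot)}{S_{\theta_0}(u_0,\cdot)},\qquad R'=\frac{S_\theta(u_1,\cdot)}{S_\theta(u_0,\cdot)},\qquad f=R'-R.$$

Both $R$ and $R'$ are bounded by $e$ on $\mathcal T$. Since $\mu_{u_1}=R\mu_{u_0}$ and $\mu'_{u_1}=R'\mu'_{u_0}$, Lemma 2(ii) gives

$$\int|f|^2d\mu_{u_0}=\int f^*R'\,d(\mu_{u_0}-\mu_{u_0}')+\int f^*\,d(\mu'_{u_1}-\mu_{u_1})\le Ce^{-\sigma}|\mu_{u_0}|.$$

By Lemma 2(iii), $|f(0)|+|f(\mathbf 1)|\le e^{-c\sigma}$. So the increments over $[u_0,u_1]$ of $\Lambda-\Lambda_0$ and of $e^\beta\Lambda-e^{\beta_0}\Lambda_0$ are $O(e^{-c\sigma})$. We sum over the intervals and use $\Lambda_0(\tau)>\Lambda_0(t_d)$ to obtain

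$$\|\theta-\theta_0\|_I\le e^{-c\sigma}.\tag{4.6}$$

Since $\sigma\ge(\log n)^{1-1/(2d+3)}$, the theorem is proved. □

4.2. *The nearly parametric rate.* Let $\mathcal N$ be the set of irrational $\beta$ such that $\operatorname{dist}(q\beta,\mathbb Z)<e^{-q}$ for infinitely many positive integers $q$. Its elements are Liouville numbers. It has Hausdorff dimension zero and contains no rational or algebraic number.

THEOREM 2. *Assume* C1–C5 *and $\beta_0\notin\mathcal N$. Then, almost surely for all large $n$,*

$$\|\hat\theta_n-\theta_0\|_I\le\sup_{\theta\in\mathcal C_n}\|\theta-\theta_0\|_I\le n^{-1/2}\exp[(\log n)^{1-1/(4d+7)}].$$

PROOF. We keep $\theta$ as in (4.1). The plan is to show that a certain determinant is much smaller than the error of $\theta$ (Lemma 3). On suitable short time windows (Lemma 4), this determinant in turn controls the error (Lemma 5). Lemma 6 bridges the gaps between the windows.

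Put

$$\delta=\Lambda-\Lambda_0,\qquad\rho=\varepsilon_ne^{k(\log k)^2},\qquad\gamma=e^{-2\kappa_0M}.$$

Write $\operatorname{osc}_{\mathcal K}\delta$ for the oscillation of $\delta$ on an interval $\mathcal K$.

Let $\Gamma$ be the group of those $l\in\mathbb Z^d$ for which the polynomial $\beta_0\ell(t)\cdot l$ is a constant integer. Choose representatives $l_1=0,l_2,\dots,l_m$ in $\{l:|l|\le M\}$ of the classes modulo $\Gamma$ that meet this set. Then $m\le(2M+1)^d$. For times $u_0,\dots,u_m\in I$, in any order, let

$$R_j=\frac{S_{\theta_0}(u_j,\cdot)}{S_{\theta_0}(u_0,\cdot)},\qquad R_j'=\frac{S_\theta(u_j,\cdot)}{S_\theta(u_0,\cdot)}.$$

Define entire functions $a_0,\dots,a_m$ by the identity

$$\sum_{j=0}^ma_j(z)x_j=\det\begin{pmatrix}R_0(z+2\pi il_1)&\cdots&R_m(z+2\pi il_1)\\ \vdots&&\vdots\\ R_0(z+2\pi il_m)&\cdots&R_m(z+2\pi il_m)\\ x_0&\cdots&x_m\end{pmatrix}.\tag{4.7}$$

Each $R_j$ is invariant under translation by $2\pi i\Gamma$, so these functions satisfy (4.2). Set

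$$f=\sum_{j=0}^ma_j(R_j'-R_j).$$

LEMMA 3. *Let $u_0,\dots,u_m$ lie in an interval $\mathcal K\subset I$ of length at most $6\gamma$. If $D\ge\rho$ and $D\ge|\beta-\beta_0|+\operatorname{osc}_{\mathcal K}\delta$, then*

$$|f(\zeta\mathbf 1)|\le e^{-c\sigma}D\qquad(|\zeta|\le1).$$

PROOF. By C5 and (4.6), the integrals in the exponents of $R_j$ and $R_j'$ have modulus at most $1/2$ on $\mathcal T$. Hence $|R_j|\le2$ and $|a_j|\le m!\,2^m=e^{o(\sigma)}$ there. The difference of the two integrals is

$$\int_{u_0}^{u_j}(e^{\beta\ell\cdot z}-e^{\beta_0\ell\cdot z})\,d\Lambda+\int_{u_0}^{u_j}e^{\beta_0\ell\cdot z}\,d\delta.$$

Integration by parts in the second term gives

$$|R'_j-R_j|\le Ce^{\kappa_0M}D(1+|z|)\qquad\text{on }\mathcal T.$$

The functions $b_j=a_jf^*$ therefore have $\|b_j\|\le e^{o(\sigma)}D$, and they too satisfy (4.2). Also $\|ff^*\|\le e^{o(\sigma)}D^2$.

Write $\mu=\mu_{u_0}$ and $\mu'=\mu'_{u_0}$. Since $\mu_{u_j}=R_j\mu$ and $\mu'_{u_j}=R'_j\mu'$,

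$$\int\sum_j\tilde b_j(R_j'-R_j)\,d\mu'=\sum_j\int\tilde b_j\,d(\mu'_{u_j}-\mu_{u_j})+\int\sum_j\tilde b_jR_j\,d(\mu-\mu').$$

By Lemma 1(ii) and (iii), the right side has modulus at most $e^{o(\sigma)}\varepsilon_nD$. By Lemma 1(i), the left side differs from $\int|f|^2d\mu'$ by at most $e^{-\sigma+o(\sigma)}D^2|\mu'|$. Lemma 2(i) and $D\ge\rho$ give $\varepsilon_n\le e^{-\sigma}D|\mu|$. Applying Lemma 2(ii) to $ff^*$, we conclude that

$$\int|f|^2d\mu\le e^{-\sigma+o(\sigma)}D^2|\mu|.$$

On $\{|z|\le M\}$ we have $|f|\le e^{o(\sigma)}D$. The claim follows from Lemma 2(iii) after rescaling $f$. □

The case $\beta_0=0$ can be settled at once. Here $m=1$ and $f=R_1'-R_1$. Take $\mathcal K\subset I$ of length $\gamma$, and suppose that $D=|\beta|+\operatorname{osc}_{\mathcal K}\delta$ exceeds $\rho$. Lemma 3 at $\zeta=0$ gives $\operatorname{osc}_{\mathcal K}\delta\le Ce^{-c\sigma}D$. At $\zeta=1$, with $u_0,u_1$ the endpoints of $\mathcal K$, it then gives $\gamma|\beta|\le Ce^{-c\sigma}D$. These inequalities contradict the definition of $D$. Hence $D\le\rho$, and $\|\theta-\theta_0\|_I\le C\rho/\gamma$.

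From now on $\beta_0\ne0$.

LEMMA 4. *There is a constant $\kappa_1$ with the following property, where $\eta=e^{-\kappa_1M}$. Every subinterval of $I$ of length $3\gamma$ contains a time $u^*\le\tau-\gamma$ at which the numbers*

$$\omega_r=\exp[2\pi i\beta_0\ell(u^*)\cdot l_r],\qquad r=1,\dots,m,$$

*are at mutual distances at least $\eta$.*

PROOF. Let $l\notin\Gamma$ with $|l|\le2M$, and put $p(t)=\beta_0\ell(t)\cdot l$. We bound the measure of the set where $\operatorname{dist}(p(t),\mathbb Z)<\eta$.

If $l=q\mathbf 1$, then $p=q\beta_0\notin\mathbb Z$. Since $\beta_0\notin\mathcal N$, its distance to $\mathbb Z$ is at least $ce^{-2M}$. The set is empty when $\kappa_1>2$.

Otherwise $d\ge2$, and the values of $p$ at two of the visits differ by at least $|\beta_0|$. Thus $\sup_{[0,\tau]}|p-q|\ge|\beta_0|/2$ for each integer $q$. The Remez inequality [4] states that $\sup_{[0,\tau]}|P|\le(4\tau/|E|)^{d-1}\sup_E|P|$ for polynomials $P$ of degree less than $d$ and sets $E\subset[0,\tau]$ of positive measure. So $\{|p-q|<\eta\}$ has measure at most $C\eta^{1/d}$. Only $O(M)$ integers $q$ are relevant.

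The union over all $l$ has measure at most $CM^{d+1}\eta^{1/d}$, which is less than $\gamma$ if $\kappa_1$ is large. Apply this to the differences $l_r-l_{r'}$. □

Fix such a time $u^*$. Let $\mathcal J$ be the interval starting at $u^*$ on which $\Lambda_0$ increases by $8me^{-A}$. Its length is $O(me^{-A})$, which is less than $\gamma$.

LEMMA 5. *With $b=\beta/\beta_0-1$, we have $|b|+e^A\operatorname{osc}_{\mathcal J}\delta\le\rho$.*

PROOF. Call the left side $D$ and suppose that $D>\rho$. By (4.6), $D\le e^{-A}$. Say that a quantity is *negligible* if its modulus is at most $e^{-cA/\log A}D$. A negligible quantity stays negligible after multiplication by $\exp(CM^{2d+1})$, and in particular by $(C/\eta)^{Cm^2}$. We shall show that $D$ is itself negligible, which is absurd.

Let $h\in[e^{-A},2e^{-A}]$, and take $u_0<\dots<u_m$ in $\mathcal J$ with $\Lambda_0(u_{j+1})-\Lambda_0(u_j)=h$. Put $d_j=[\delta(u_j)-\delta(u_0)]/h$, so that $|d_j|\le D$. On the complex line $z=\zeta\mathbf 1/\beta_0$,

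$$R_j(z)=\exp(-jhe^\zeta),\qquad R_j'(z)=\exp[-(j+d_j)he^{(1+b)\zeta}],$$

$$R_j(z+2\pi il_r)=\exp\Big[-e^\zeta\int_{u_0}^{u_j}e^{2\pi i\beta_0\ell(u)\cdot l_r}\,d\Lambda_0(u)\Big].$$

For $|\zeta|\le A+1$ all these exponents are $O(m)$. Hence, on that disk,

$$|a_j(z)|\le e^{Cm^2},\qquad|f(z)|\le Ae^{Cm^2}D.\tag{4.8}$$

Lemma 3, applied with $(B+1)D$, gives $|f(z)|\le e^{-c\sigma}D$ for $|\zeta|\le|\beta_0|$. Use the three-circles theorem with radii $|\beta_0|$, $A$ and $A+1$. The inner circle receives weight at least $c/(A\log A)$, and $\sigma=A^2$. So $f(z)$ is negligible for $|\zeta|\le A$.

We evaluate it at $\zeta_v=\log(v/h)$, for $v=1/2$ and $v=1/4$. At these points

$$R_j(z+2\pi il_r)=e^{-jv\omega_r}[1+O(m^2Me^{-A})],$$

$$R'_j(z)-R_j(z)=-ve^{-jv}(d_j+jb\zeta_v)+O(m^2A^2D^2).$$

Thus (4.7) is close to a Vandermonde determinant. More precisely,

$$a_j(z)=V_vq_j+O(e^{-2A/3}),\qquad\sum_jq_jx^j=\prod_{r=1}^m(x-e^{-v\omega_r}),\tag{4.9}$$

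where $V_v=\prod_{r<r'}(e^{-v\omega_{r'}}-e^{-v\omega_r})$ satisfies $|V_v|\ge(c\eta)^{m^2}$. It follows that $\sum_jq_je^{-jv}(d_j+jb\zeta_v)$ is negligible. Since $\omega_1=1$,

$$\sum_jq_je^{-jv}x^j=e^{-mv}(x-1)U_v(x),\qquad U_v(x)=\prod_{r=2}^m(x-e^{v(1-\omega_r)}).$$

Now take a longer grid $u_0<\dots<u_{2m-1}$ in $\mathcal J$, with the same step $h$, and put $x_j=[\delta(u_{j+1})-\delta(u_j)]/h$. Let $\mathsf S$ be the shift $(\mathsf Sx)_j=x_{j+1}$. Applying the preceding conclusion to each block of $m$ consecutive steps shows that

$$(U_v(\mathsf S)x)_j+b\zeta_vU_v(1)\quad\text{is negligible}\qquad(0\le j\le m-1,\ v=\tfrac12,\tfrac14).\tag{4.10}$$

Suppose $m\ge2$. Subtracting consecutive equations gives $2m-2$ linear equations, with negligible right sides, for the $2m-2$ differences $x_{j+1}-x_j$. Their matrix is the Sylvester matrix of $U_{1/2}$ and $U_{1/4}$. Its cofactors are bounded by $e^{Cm^2}$. Up to sign, its determinant is the product of all differences between a root of $U_{1/2}$ and a root of $U_{1/4}$.

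These roots are separated. For $r\ge2$, the point $p=(1-\omega_r)/2$ satisfies $|p|\ge\eta/2$ and

$$|p-\tfrac14|^2=\tfrac1{16}+\tfrac12|p|^2.$$

Every point $(1-\omega_{r'})/4$ lies on the circle with center $1/4$ and radius $1/4$, and so is at distance at least $c\eta^2$ from $p$. The exponential is bi-Lipschitz on the unit disk. The determinant therefore has modulus at least $(c\eta^2)^{m^2}$.

Consequently every $x_j-x_0$ is negligible. For $m=1$ this is trivial. As $|U_v(1)|\ge(c\eta)^m$, (4.10) now shows that $x_0+b\zeta_v$ is negligible for both values of $v$. Since $\zeta_{1/2}-\zeta_{1/4}=\log2$, the quantities $b,x_0,\dots,x_{2m-2}$ are all negligible.

Any pair of points of $\mathcal J$ whose $\Lambda_0$-distance lies in $[e^{-A},2e^{-A}]$ is a step of some such grid. Any two points of $\mathcal J$ are joined by $O(m)$ such pairs, traversed in either direction. Hence $e^A\operatorname{osc}_{\mathcal J}\delta$ is negligible, and so is $D$. □

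LEMMA 6. *Let $\mathcal K=I\cap[u^*-3\gamma,u^*+3\gamma]$. Then $\operatorname{osc}_{\mathcal K}\delta\le e^\sigma\rho$.*

PROOF. Suppose that $D=\operatorname{osc}_{\mathcal K}\delta>e^\sigma\rho$. Take $u_0=u^*,u_1,\dots,u_{m-1}$ in $\mathcal J$ with step $h=e^{-A}$, and let $u_m$ be any point of $\mathcal K$.

The cofactor $a_m$ does not involve $u_m$, so (4.8) and (4.9) still apply to it. The function $\zeta\mapsto a_m(\zeta\mathbf 1/\beta_0)$ is bounded by $e^{Cm^2}$ on $|\zeta|\le A+1$, and has modulus at least $\exp(-CM^{2d+1})$ at $\zeta_{1/2}$. By the three-circles theorem there is a complex $\xi$ with $|\xi|\le1$ and

$$|a_m(\xi\mathbf 1)|\ge\exp(-CM^{2d+1}A\log A)=e^{-o(\sigma)}.$$

Lemma 5 gives $|\beta-\beta_0|\le B\rho\le D$. So Lemma 3, applied with $2D$, yields $|f(\xi\mathbf 1)|\le e^{-c\sigma}D$. By Lemma 5 again, the terms of $f(\xi\mathbf 1)$ with $j<m$ total at most $e^{o(\sigma)}\rho\le e^{-c\sigma}D$. Therefore $|(R_m'-R_m)(\xi\mathbf 1)|\le e^{-c\sigma}D$. Taking logarithms,

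$$|e^{\beta\xi}[\Lambda(u_m)-\Lambda(u^*)]-e^{\beta_0\xi}[\Lambda_0(u_m)-\Lambda_0(u^*)]|\le Ce^{-c\sigma}D.$$

Thus $|\delta(u_m)-\delta(u^*)|\le Ce^{-c\sigma}D+C\rho\le D/4$ for every $u_m\in\mathcal K$, a contradiction. □

Cover $I$ by $O(1/\gamma)$ subintervals of length $3\gamma$. Lemmas 4–6 give

$$\|\theta-\theta_0\|_I\le C\gamma^{-1}e^\sigma\rho\le n^{-1/2}e^{2k(\log k)^2}.$$

This bound also covers $\beta_0=0$. Since $k\le C(\log n)^{1-1/(4d+6)}$, the theorem follows. □

4.3. *Lower bounds.* The limits of Theorem 2 are already visible in a small submodel. Let $d=1$, let $\lambda_0\equiv1$ be known, and let $T^*=\tau$. Let $G$ have a density on $[0,1]$ with values in $[1/2,3/2]$, which implies C4. We consider Poisson measurements and also *Rasch measurements* [18]. In the latter case each visit yields a fixed number of conditionally independent binary items, with success probabilities $e^z/(e^z+\nu_i)$ for known $\nu_i>0$.

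For $|\beta|<B$, let $P_\beta$ be the law of $O$ when $G$ is uniform. Let $r_n(\beta)$ be the supremum of $|\beta'-\beta|$ over those $\theta'$ in the submodel for which $P_{\theta'}^{\otimes n}$ and $P_\beta^{\otimes n}$ are within total variation distance $1/4$.

This quantity limits all procedures. Every estimator errs by at least $r_n(\beta)/3$, with probability at least $3/8$, under $P_\beta$ or under one of these alternatives. Every confidence set whose coverage tends uniformly to one has $\beta$-diameter at least $r_n(\beta)/2$ with $P_\beta$-probability at least $3/4-o(1)$.

THEOREM 3. (a) *For Poisson measurements and irrational $\beta>0$ outside $\mathcal N$, we have $r_n(\beta)\ge n^{-1/2}\exp[(\log n)^{1/5}]$ for large $n$.*

(b) *For Poisson measurements and any $\alpha>0$, the supremum of $r_n(\beta)$ over any open interval is at least $n^{-\alpha}$ for large $n$. Moreover, for all $\beta$ in a dense $G_\delta$ set and all $\alpha>0$, we have $r_n(\beta)\ge n^{-\alpha}$ infinitely often.*

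(c) *For Rasch measurements and every irrational $\beta$, there is $C$ such that $r_n(\beta)\ge\exp(-C\log n/\log\log n)$ for large $n$.*

PROOF. The letters $M$, $N$ and $k$ are given new values here. With $x=e^z$ and $y=e^{\beta z}$, the conditional density of $O$ in the Poisson case is

$$p(O\mid x,y)=y^\Delta e^{-Xy}\prod_{j:t_j\le X}\frac{x^{Y_j}e^{-x}}{Y_j!}.$$

(a) Let $p_0$ be the density of $P_\beta$ and let $\mathcal H=L^2(1/p_0)$. Since $p_0\ge c\prod_j1/Y_j!$, the map $(x,y)\mapsto p(\cdot\mid x,y)$ is entire with values in $\mathcal H$. As $\beta>0$, the function $\Phi(z)=p(\cdot\mid e^z,e^{\beta z})$ is bounded on $\operatorname{Re}z\le2$. Take

$$M=\lceil2(\log n)^{1/5}\rceil,\qquad N=\lceil(\log n)^{9/10}\rceil.$$

For $z\in[0,1]$, put $\chi_z(\omega)=p(\cdot\mid e^z,\omega e^{\beta z})$. Interpolate $\chi_z$ at the nodes $\omega_l=e^{2\pi il\beta}$, $0\le l\le M$, where it takes the values $\Phi(z+2\pi il)$. The nodes are separated by $ce^{-M}$. Differentiating at $\omega_0=1$, with Hermite's remainder formula on $|\omega|=6$, gives

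$$\chi_z'(1)=\sum_{l=0}^Mc_l\Phi(z+2\pi il)+O(2^{-M}),\qquad\sum_l|c_l|\le e^{CM^2}.\tag{4.11}$$

We next bring the points $\zeta=z+2\pi il$, $1\le l\le M$, back to $[0,1]$. For $v\in(0,1)$ let $v_j=(j-1+v)/N$ and

$$\mathfrak B(\xi)=\prod_{j=1}^N\frac{\xi-v_j}{\xi+v_j-4}.$$

Then $|\mathfrak B|=1$ on $\operatorname{Re}\xi=2$, $|\mathfrak B(\zeta)|\le e^{-cN/M^2}$, and

$$|\mathfrak B'(v_j)|\ge(j-1)!\,(N-j)!/(4N)^N\ge c^N.$$

Apply the residue theorem on $\operatorname{Re}\xi\le2$ to

$$\frac{\Phi(\xi)\,\mathfrak B(\zeta)\,(\zeta-3)}{\mathfrak B(\xi)(\xi-\zeta)(\xi-3)}.$$

It expresses $\Phi(\zeta)$ as a combination of the $\Phi(v_j)$, with coefficients at most $e^{CN}$, plus a line integral of order $Me^{-cN/M^2}$. Averaging over $v$ turns the combination into an integral over $[0,1]$.

Substitute this in (4.11), and note that $M^4=o(N)$. We obtain a function $a$ with $|a|\le e^{CN}$ such that, in $\mathcal H$,

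$$\frac{\partial p_0}{\partial\beta}=\int_0^1z\chi_z'(1)\,dz=\int_0^1\Phi(z)a(z)\,dz+O(2^{-M}).$$

We may replace $a$ by its real part. Integration over $O$ shows that $\int a=O(2^{-M})$, so we may also center $a$.

Put $r=n^{-1/2}\exp[(\log n)^{1/5}]$. Let $\theta'$ have coefficient $\beta+r$ and mixing density $1-ra$, which is admissible for large $n$. Its density differs from $p_0$ in $\mathcal H$ by at most $Cr2^{-M}+r^2e^{CN}=o(n^{-1/2})$. The chi-square divergence is thus $o(1/n)$, and (a) follows.

(b) The remaining parts use the standard device of matching moments. Let $k=\lceil3\log n/\log\log n\rceil$, so that $(C/k)^k\le n^{-2}$ and $e^{Ck}=n^{o(1)}$. For complex $x,y$, the $L^1$ norm of $p(\cdot\mid x,y)$ is at most $e^{C(1+|x|+|y|)}$. By Cauchy's estimates, its Taylor polynomial of degree $k$ has $L^1$ error at most $n^{-2}$ on any fixed bounded set.

Fix a rational $\beta_*$ with denominator $q$. For $n^{-\alpha/2}<\eta<2n^{-\alpha/2}$ and $0<\epsilon<1$, put

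$$\beta=\beta_*+\eta,\qquad\beta'=\beta_*+(1+\epsilon)\eta.$$

The monomials of the Taylor polynomial are $x^sy^j=e^{\xi z}e^{j\eta z}$, with $\xi\in q^{-1}\mathbb Z$ and $|\xi|\le Ck$. Fix an integer $R\ge6/\alpha$. Keeping the first $R$ terms of the series for $e^{j\eta z}$ causes a total error of at most $n^{-2}$. The same is true with $(1+\epsilon)\eta$ in place of $\eta$.

The law with coefficient $\beta'$ and mixing density $1+a$ is therefore within $O(n^{-2})$ of $P_\beta$, provided that

$$\int_0^1z^re^{\xi z}a(z)\,dz=[(1+\epsilon)^{-r}-1]\int_0^1z^re^{\xi z}\,dz$$

for all these $\xi$ and $0\le r<R$. Lemma A.1 gives a solution with $|a|\le\epsilon e^{Ck}$. The equation with $\xi=r=0$ gives $\int a=0$. So we can take $\epsilon=e^{-C'k}$ for a large $C'$, and then $r_n(\beta)\ge\epsilon\eta\ge n^{-\alpha}$.

This proves the first assertion. It also shows that, for fixed $\alpha$ and $n_0$, the set of $\beta$ with $r_n(\beta)\ge n^{-\alpha}$ for some $n\ge n_0$ contains a dense open set. Intersecting over $n_0$ and over $\alpha=1,\frac12,\frac13,\dots$ proves the second.

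(c) Let $L$ be the total number of items and $w(z)=\prod_{i=1}^L(e^z+\nu_i)^{-1}$. The conditional density of $O$ is $w(z)y^\Delta e^{-Xy}$ times a polynomial in $x$ of degree at most $L$ with bounded coefficients. Up to an $L^1$ error $n^{-2}$, it is a combination of the functions $w(z)e^{(s+j\beta)z}$ with $0\le s\le L$ and $0\le j\le k$. The coefficients of this combination do not depend on $\beta$.

Since $\beta$ is irrational and $s$ is bounded, the numbers $s+j\beta'$ are separated by a fixed constant for all $\beta'$ near $\beta$. Lemma A.1 gives a function $a$ with $|a|\le|\beta'-\beta|e^{Ck}$ and

$$\int_0^1e^{(s+j\beta')z}a(z)\,dz=\int_0^1w(z)[e^{(s+j\beta)z}-e^{(s+j\beta')z}]\,dz.$$

The equations with $j=0$ imply $\int a/w=0$, because $1/w$ is a polynomial of degree $L$ in $e^z$. For $\beta'=\beta+e^{-C'k}$ with $C'$ large, the density $1+a/w$ is admissible. The resulting law is within $O(n^{-2})$ of $P_\beta$. □

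Parts (a) and (b) remain true if the whole history of a Poisson process of intensity $e^Z$ is observed up to $X$. The proof used only the $\mathcal H$-valued analyticity and the $L^1$ growth of the conditional density, and these are unchanged. Both bounds thus apply to the joint frailty model.

**5. Discussion.** The cost of leaving the random effects law unspecified depends on how the marker is measured. With additive Gaussian errors the root-$n$ rate is retained [20]. With counts, the exponent $1/2$ is retained for almost every coefficient. For Poisson counts this happens although the information is zero and no polynomial rate holds uniformly. With a fixed set of Rasch items, a locally uniform polynomial rate at an irrational coefficient requires further assumptions.

Two extensions of Theorem 2 need no new argument. First, an unknown bounded trend common to all subjects may be added to $Z(t)$. Its values at the first $d$ visits are absorbed into $G$, and the remainder into $\lambda_0$, so the rate for $\beta_0$ is unchanged. Second, a treatment may multiply the hazard by $e^{\alpha_0}$ and also change $G$, subject to C4. Applying the estimator in each arm, and taking the log ratio of the two estimates of $\Lambda(\tau)-\Lambda(t_d)$, estimates $\alpha_0$ at the same rate.

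The results concern what can be estimated. The $o(1)$ in the exponent tends to zero slowly, and we have not studied the computation of $\hat\theta_n$. In the setting of Theorem 3(a), the logarithm of the unavoidable loss lies between two powers of $\log n$, and the exact power is unknown. It is also open whether the maximum likelihood estimator attains our rate, whether an unknown dispersion parameter can be allowed, and whether the exceptional set persists when $d\ge2$.

## APPENDIX

PROOF OF PROPOSITION 1. Let $\bar f(t,y)$ be the conditional mean of $f$ given $\min(T,\tau)=t$ and $(Y_1,\dots,Y_J)=y$. By C1 and C2, $E[f\mid\min(T,\tau)=t,\mathbf Z=z]$ equals

$$\psi(t,z)=\sum_y\bar f(t,y)\prod_{j=1}^J\frac{\exp[y_j\ell(t_j)\cdot z-e^{\ell(t_j)\cdot z}]}{y_j!}.$$

Measure $t$ by Lebesgue measure plus a unit mass at $\tau$. The density of $(\min(T,\tau),Y)$ is at least $c^{1+|y|_1}/\prod_jy_j!$. By the Cauchy–Schwarz inequality, $\sum_y|\bar f(t,y)|C^{|y|_1}/\prod_jy_j!$ is then integrable in $t$ for every $C$. So $\psi(t,\cdot)$ is entire for almost every $t$, with an integrable majorant on compact sets. It is invariant under $z\mapsto z+2\pi i\mathbf 1$.

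The function $E[f\mid\mathbf Z=z]$ is consequently entire. It vanishes on a real ball, by C4, and hence everywhere. Fix a real $z$ and put $H(t)=\int_0^te^{\beta_0\ell\cdot z}d\Lambda_0$. Evaluation at $z+2\pi iq\mathbf 1$ gives

$$\int_0^\tau\psi(t,z)\,\omega e^{-\omega H(t)}\,dH(t)+\psi(\tau,z)e^{-\omega H(\tau)}=0$$

for $\omega=e^{2\pi iq\beta_0}$, $q\in\mathbb Z$. These are infinitely many points of the unit circle, so the identity holds for all complex $\omega$. Taking $\omega=0$ gives $\psi(\tau,z)=0$. Uniqueness of Laplace transforms then gives $\psi(\cdot,z)=0$ almost everywhere.

The score for $\beta$ is the conditional expectation given $O$ of the complete-data score, which is a square integrable function of $(\min(T,\tau),\mathbf Z)$. It is therefore orthogonal to $f$. Finally, the scores for $G$ are the functions $E[a(\mathbf Z)\mid O]$ with $a$ bounded and centered. A centered $f$ is orthogonal to all of them exactly when $E[f\mid\mathbf Z]=0$. So the score for $\beta$ lies in their closed span. □

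PROOF OF PROPOSITION 2. For fixed $(N,s)$, the integrands in (2.1), indexed by $t$, are bounded by one and have uniform $L^2$ covering numbers $O(u^{-2})$ at radius $u$. By Theorem 2.14.9 of [22], their empirical means deviate uniformly by more than $x/\sqrt n$ with probability at most $Ce^{-cx^2}$, for absolute constants $c,C$.

The inequality of [2], with the roles of failure and censoring exchanged, states that

$$P\Big(\sqrt n\sup_tP(T\ge t)\,|\hat K(t)-K(t)|>x\Big)\le2.5\,e^{-2x^2+Cx}$$

for an absolute $C$. Both $P(T\ge t)$ and $K(t)$ are at least $P(X=\tau)$ on $I$. Take $x$ to be a small multiple of $\log n$, and use a union bound over the $O((\log n)^{d+1})$ pairs $(N,s)$. □

LEMMA A.1. *Fix $c_1>0$ and an integer $R\ge1$. Let $k\ge1$, and let $\Xi\subset[-k/c_1,k/c_1]$ have gaps at least $c_1$. For any real numbers $v_{\xi,r}\in[-1,1]$ there is a real function $a$ with $|a|\le e^{Ck}$ and*

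$$\int_0^1z^re^{\xi z}a(z)\,dz=v_{\xi,r}\qquad(\xi\in\Xi,\ 0\le r<R).$$

*The constant $C$ depends only on $c_1$ and $R$.*

PROOF. Let $E(z)=\sum_\xi p_\xi(z)e^{\xi z}$ with $\deg p_\xi<R$. By the Hahn–Banach theorem, it suffices to bound the coefficients of each $p_\xi$ by $e^{Ck}\int_0^1|E|$.

Let $\mathsf S$ be translation by $h=c/k$, where $c$ is so small that $Rh\,\#\Xi\le1/2$ and $|\xi|h\le1$ on $\Xi$. The operator $\prod_{\xi'\ne\xi}(\mathsf S-e^{\xi'h})^R$ has norm at most $e^{Ck}$ from $L^1[0,1]$ to $L^1[0,1/2]$. It maps $E$ to

$$e^{\xi z}\prod_{\xi'\ne\xi}(e^{\xi h}\mathsf S-e^{\xi'h})^Rp_\xi.$$

On polynomials of degree less than $R$, $\mathsf S-1$ is nilpotent with norm $O(h)$. Also $|e^{\xi h}-e^{\xi'h}|\ge ch|\xi-\xi'|$. Each factor $e^{\xi h}\mathsf S-e^{\xi'h}$ therefore has an inverse of norm at most $Ck/|\xi-\xi'|$. The product of these bounds over $j$ points on one side of $\xi$ is at most $(Ck/c_1)^j/j!\le e^{Ck/c_1}$. This gives the required bound on $p_\xi$. □
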